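# Topological currents of the dipolar parity anomaly at finite driving rate in two-dimensional lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dipolar parity anomaly assigns a transverse current to the moving Dirac points of a $PT$-symmetric semimetal. Its derivation assumes adiabaticity, which fails at the Dirac points. We determine the transported charge when the driving rate and a $PT$-breaking mass are both small and their ratio is arbitrary. The result holds for any number of bands, for curved node trajectories, and through Lifshitz transitions, with an error that vanishes uniformly in the ratio. The part odd in the mass is not the sum of the known single-cone responses: it contains a geometric term of the same order. For the optical Raman lattice proposed to emulate the anomaly, we also derive an identity valid for every protocol. It shows that the current vanishes at zero mass, and that with a mass a closed cycle can leave a finite drift.

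## I. Introduction

Several responses of a topological semimetal are fixed by the positions of its nodes. For two Dirac points at $\pm\mathbf b$, protected by space-time inversion ($PT$) symmetry, Lin *et al.* [1] obtained the current

$$\mathbf J_D=-\frac1{2\pi}\,\partial_t\mathbf b\times\hat e_z \tag{1}$$

in a uniform system, and proposed to observe it with cold atoms. Equation (1) is the time derivative of the semimetal polarization of Ramamurthy and Hughes [2], and it is related to the strain-induced current of gapped graphene [3]. The framework has since been extended to higher nodal multipoles [4]. These derivations introduce a mass, take the adiabatic limit, and only then remove the mass. The rigorous justification of the adiabatic polarization formula also requires a gap [5].

On one hand, much is known about Landau-Zener (LZ) tunneling at a single continuum cone. A constant field creates pairs that carry a ballistic current [6]. It also multiplies the half-quantized Hall conductivity by an error function, as shown by Dóra and Moessner [7] (see also Ref. [8]). This is the closest precedent of our work. Berry's geometric amplitude factor [9] modifies the tunneling, which leads to nonreciprocal currents [10] and to valley polarization and photocurrents in rotating fields [11]. Recent studies treat tunneling side jumps [12] and steady states with relaxation [13]. Rigorous results describe transition probabilities [14,15] and leading-order kinetics [16].

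On the other hand, cold-atom experiments now probe the parity anomaly at a gap closing [17], and recent lattice calculations find that adiabatic semiclassics fails when a drive sweeps a Dirac point [18]. Leading-order LZ theory does not settle what replaces Eq. (1) in this regime. At driving rate $\epsilon$, the pairs transport a charge of order $\epsilon^{-1/2}$. A relative correction of order $\epsilon^{1/2}$ to that charge is as large as the whole anomaly.

In this paper we compute the charge up to a vanishing error, for a general lattice model and any relation between the small mass and the small rate (Theorem 1). To our knowledge, no such formula was available. It contains Eq. (1) and the law of Ref. [7] as special cases, and it identifies every other contribution of equal or larger size. For the lattice of Ref. [1] we add an exact identity (Theorem 2) and treat turning points, partial filling and a closed cycle (Theorem 3).

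Section II states the general law. Section III treats the Raman lattice, Sec. IV its detection, and Sec. V concludes. The longer proofs are in the appendices.

## II. Topological currents in driven 2D Dirac semimetals

We set $\hbar$, the particle charge and the lattice constants to one. Consider noninteracting fermions with a smooth $N\times N$ Bloch Hamiltonian

$$H(\mathbf k,s)=H_0(\mathbf k,s)+mM(\mathbf k,s),\qquad s=\epsilon t\in[0,1]. \tag{2}$$

We represent $PT$ by complex conjugation, so $H_0$ is real and the mass matrix $M$ is imaginary. A dot denotes $\partial_s$, and $\nabla=\nabla_{\mathbf k}$. Let $P(\mathbf k,s)$ project on the lowest $\nu$ bands of $H$. The state obeys $i\epsilon\dot\rho=[H,\rho]$ with $\rho=P$ at $s=0$. The time-integrated current density is

$$\mathbf Q=\frac1\epsilon\int_0^1ds\int\frac{d^2k}{(2\pi)^2}\,\mathrm{tr}(\rho\nabla H). \tag{3}$$

Whenever bands $\nu$ and $\nu+1$ of $H_0$ touch at a point $(\mathbf K,s_*)$, we assume three things.

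**(H1)** At this $\mathbf K$, the two levels cross only once in $[0,1]$, with different slopes in $s$, and they never touch the other levels.

Let $u(s)$ and $v(s)$ be their real normalized eigenvectors, continued smoothly through the crossing, with $u$ the lower level before it. At $(\mathbf K,s_*)$ define

$$\begin{gathered}
F=\tfrac12\big(\langle u|\dot H_0|u\rangle-\langle v|\dot H_0|v\rangle\big)>0,\qquad
\mathbf a=\tfrac12\big(\langle u|\nabla H_0|u\rangle-\langle v|\nabla H_0|v\rangle\big),\\
\mathbf w=\langle v|\nabla H_0|u\rangle,\qquad M_*=\mathrm{Im}\langle v|M|u\rangle,\qquad \kappa=\langle v|\dot u\rangle .
\end{gathered}\tag{4}$$

**(H2)** $\mathbf w\neq0$ and $M_*\neq0$.

**(H3)** Nodes present at $s=0$ or $s=1$ are conical, that is, $\mathbf a\times\mathbf w\ne0$.

To first order, the levels stay degenerate when $F\,ds+\mathbf a\cdot d\mathbf k=0$ and $\mathbf w\cdot d\mathbf k=0$. By the implicit function theorem, the visited momenta form finitely many disjoint smooth arcs and loops with normal $\mathbf w$. We call this set the *trail* $\mathcal T$ and denote its arc length by $l$. Nodes are created or annihilated where $\mathbf a\times\mathbf w=0$. These Lifshitz points are ordinary points of $\mathcal T$ and are allowed.

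On the trail define

$$\mu=\frac{mM_*-\epsilon\kappa}{\sqrt{\epsilon F}},\qquad
\mathbf X=\int_{s_*}^1\nabla(\mathcal E_{\nu+1}-\mathcal E_\nu)(\mathbf K,s)\,ds, \tag{5}$$

where $\mathcal E_j$ are the bands of $H_0$. Thus $\mathbf X/\epsilon$ is the final separation of a pair created at $\mathbf K$.

We also need one model-independent function. Let $p_\infty(x,g)$ be the final excitation probability for the Hamiltonian $t\sigma_3+g\sigma_1$, started in its ground state at $t=x$. With $\theta$ the step function, set

$$\mathcal S(\mu)=\int_{\mathbb R^2}\Big[p_\infty\big(x,\sqrt{y^2+\mu^2}\big)-\theta(-x)\,e^{-\pi(y^2+\mu^2)}\Big]dx\,dy. \tag{6}$$

Appendix B shows that $\mathcal S$ is finite, continuous and even, and that it vanishes as $|\mu|\to\infty$.

**Theorem 1.** *Under (H1)–(H3),*

$$\mathbf Q=\frac1{4\pi}\int_{\mathcal T}\mathrm{erf}(\sqrt\pi\mu)\frac{\mathbf w}{|\mathbf w|}dl
+\frac1{4\pi^2}\int_{\mathcal T}\sqrt{\frac F\epsilon}\,e^{-\pi\mu^2}\frac{\mathbf X}{|\mathbf w|}dl
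+\frac1{4\pi^2}\sum_{s_*=0}\frac{F\,\mathcal S(\mu)\,\mathbf X}{|\mathbf a\times\mathbf w|}+\mathcal R. \tag{7}$$

*The sum runs over the initial nodes. The remainder $\mathcal R$ tends to zero as $(\epsilon,m)\to(0,0)$ along any path with $\epsilon>0$, including $m=0$. If there are no initial nodes, then $|\mathcal R|\le C\delta\ln(1/\delta)$ for small $\delta=(\epsilon+m^2)^{1/4}$.*

The proof is in Appendices A and B.

To interpret the first term, let $\chi=\mathrm{sgn}(\mathbf a\times\mathbf w)_z$ be the chirality of a conical node. Since $\mathbf w\cdot\dot{\mathbf K}=0$ and $\mathbf a\cdot\dot{\mathbf K}=-F$, we have $\mathbf w\,dl/|\mathbf w|=\chi\,d\mathbf K\times\hat e_z$. The first term is therefore the time integral of

$$\mathbf J_{\rm an}=\frac1{4\pi}\sum_{\rm nodes}\chi\,\mathrm{erf}(\sqrt\pi\mu)\;\partial_t\mathbf K\times\hat e_z. \tag{8}$$

For nodes at $\pm\mathbf b$ with $\chi\mu\to\mp\infty$, this is Eq. (1). For one rigid cone in uniform motion it is the Hall current of Ref. [7].

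The second term of Eq. (7) is the Schwinger pair yield times the pair separation. The third comes from switching the drive on. The theorem says that this switch-on term and the shift $-\epsilon\kappa$ in $\mu$ are the only corrections to the ballistic charge that survive the limit. The shift is the multiband form of the geometric gap correction of Refs. [9–11]. The purely topological charge is recovered whenever $\pi\min_{\mathcal T}\mu^2-\frac12\ln(1/\epsilon)\to\infty$.

One might try to isolate the anomaly by reversing the mass. In general this leaves a second term.

**Corollary.** *Let $\mu_0=mM_*/\sqrt{\epsilon F}$. Then*

$$\frac{\mathbf Q(m)-\mathbf Q(-m)}2=\frac1{4\pi}\int_{\mathcal T}\Big[\mathrm{erf}(\sqrt\pi\mu_0)\,\mathbf w+2\mu_0e^{-\pi\mu_0^2}\,\kappa\mathbf X\Big]\frac{dl}{|\mathbf w|}+o(1). \tag{9}$$

*Proof.* Insert $\mu=\mu_0-\kappa\sqrt{\epsilon/F}$ in Eq. (7). Uniformly in $\mu_0$,
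$$e^{-\pi\mu^2}=e^{-\pi\mu_0^2}\big(1+2\pi\mu_0\kappa\sqrt{\epsilon/F}\big)+O(\epsilon).$$
The functions erf and $\mathcal S$ are uniformly continuous, and $\mathcal S$ is even. ∎

If inversion preserves $H_0$ and reverses $M$, as in strained graphene with a staggered potential, then $\mathbf Q$ is odd in $m$ and Eq. (9) is the entire charge.

For a two-band drive $H_0=H_a(\mathbf k)+\lambda(s)H_b(\mathbf k)$, the vectors $u,v$ do not depend on $s$. Then $\kappa=0$, and Eq. (8) gives the full odd response.

As an example with $\kappa\ne0$, take a cone that equals $v_F[\mathbf k-\mathbf K(s)]\cdot\boldsymbol\sigma+m\sigma_3$ in the region traversed. Write planar vectors as complex numbers, and let the node follow the arc $K(s)=K_c+k_0e^{i\vartheta s}$ with $0<\vartheta<2\pi$. At the trail point with angle $\alpha$ we can choose $M_*=1$, and then

$$F=v_Fk_0\vartheta,\qquad w=v_Fe^{i\alpha},\qquad\kappa=\frac\vartheta4,\qquad X=\frac{4v_F}\vartheta\big(e^{i\alpha}-e^{i(\alpha+\vartheta)/2}\big).$$

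This node contributes to Eq. (9) the amount

$$\frac{k_0e^{i\vartheta/2}}{2\pi}\Big[\sin\frac\vartheta2\;\mathrm{erf}(\sqrt\pi\mu_0)-4i\sin^2\frac\vartheta4\;\mu_0e^{-\pi\mu_0^2}\Big]. \tag{10}$$

The two terms are perpendicular. For a half circle and $|\mu_0|\ll1$ they have equal size. The charge then points $45^\circ$ away from the direction obtained by integrating the constant-field law, however slow the drive.

## III. Exact currents in an optical Raman lattice

We add a mass to the model of Ref. [1]:

$$\mathcal H=\sin k_x\,\sigma_1+[\lambda-\delta_t\cos k_x-\cos k_y]\,\sigma_2-m\sigma_3+f(\mathbf k)\sigma_0. \tag{11}$$

Here $\lambda$ depends on time, $f$ is even in $k_x$, and $m$ is a detuning between the two atomic components. Write $\mathcal H=\mathbf d\cdot\boldsymbol\sigma+f\sigma_0$. At $m=0$, the nodes $\mathbf K_-$ lie at $k_x=0$, the nodes $\mathbf K_+$ lie at $k_x=\pi$, and $\cos k_y=\lambda\pm\delta_t$ at $\mathbf K_\pm$. Reference [1] assigns to the two pairs the $x$ currents

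$$J_D^\pm=\mp\frac{\lambda'}{2\pi\sqrt{1-(\lambda\pm\delta_t)^2}},\qquad\lambda'=\frac{d\lambda}{dt}, \tag{12}$$

with $J_D^\pm=0$ when the pair is absent.

We allow noninteracting bosons or fermions. The initial state is diagonal in the initial bands, with occupations even in $k_x$ and in $k_y$. Let $\varrho(\mathbf k)$ be the lower-band occupation minus the upper-band occupation, and let $\mathbf n=\mathrm{tr}(\rho\boldsymbol\sigma)$.

**Theorem 2.** *For every $m$, every protocol $\lambda(t)$ and every time $t$,*

$$Q_x(t)=\frac12\int\frac{d^2k}{(2\pi)^2}\,\frac{m\cos k_x}{m^2+\sin^2k_x}\,\big[n_2(\mathbf k,0)-n_2(\mathbf k,t)\big]. \tag{13}$$

*In particular, $Q_x\equiv0$ for $m=0$. For $m\ne0$, $|Q_x|\le\frac2\pi\arctan(1/|m|)\,\sup|\varrho|$.*

*Proof.* As for the continuum cone in Ref. [7], we rotate about the driven axis. Write $d_3+id_1=ge^{i\phi}$ and $n_3+in_1=(n_g+in_\phi)e^{i\phi}$. The angle $\phi$ does not depend on time.

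The Bloch equation $\partial_t\mathbf n=2\mathbf d\times\mathbf n$ for $(n_g,n_\phi,n_2)$ involves only $g$ and $d_2$. These coefficients and the initial data are even in $k_x$, so the solution is even in $k_x$. The current at momentum $\mathbf k$ is

$$\mathrm{tr}\rho\;\partial_{k_x}f+n_g\,\partial_{k_x}g+n_2\,\partial_{k_x}d_2+g\,n_\phi\,\partial_{k_x}\phi .$$

The first three terms are odd in $k_x$ and integrate to zero. In the last, $2gn_\phi=\partial_tn_2$ and $\partial_{k_x}\phi=-m\cos k_x/g^2$. Integration over time gives Eq. (13). The bound follows from $|n_2|\le|\varrho|$. ∎

Thus the massless lattice proposed in Ref. [1] does not carry the current (12). A mass is needed, and it selects the sign. The next theorem, proved in Appendix C, shows how large the mass must be.

**Theorem 3.** *Let $\lambda$ be a smooth function of $s=\epsilon t\in[0,1]$, with $\dot\lambda\neq0$ for $0<s<1$. Let $\varrho$ converge uniformly to a continuous function as $m\to0$. Then, as $(\epsilon,m)\to(0,0)$ along any path,*

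$$Q_x=\sum_\pm\int_0^{1/\epsilon}\mathcal F\Big(m\sqrt{\pi/|\lambda'|}\Big)\,\varrho(\mathbf K_\pm(t))\,J_D^\pm(t)\,dt+o(1), \tag{14}$$

*with $\mathcal F(x)=\mathrm{erf}(x)$. If the ramp is then retraced in reverse, the total charge of the closed cycle is given by the same integral over the forward ramp, with*

$$\mathcal F(x)=2\big[\mathrm{erf}(\sqrt2\,x)-\mathrm{erf}(x)\big]. \tag{15}$$

The speed may vanish at both ends of the ramp, and Lifshitz transitions may occur. The theorem therefore covers half a period and a full period of the cosine drive of Ref. [1].

Equation (1) gives zero for a closed cycle. Equation (15) vanishes only in the limits $x\to0$ and $|x|\to\infty$. Its magnitude peaks at about $0.33$, at $x^2=\frac12\ln2$.

## IV. Detection schemes

For $\bar\rho$ atoms per site, the center of mass moves by $\Delta x_c=Q_x/\bar\rho$. If each band is filled uniformly, as assumed in Ref. [1], then $|\varrho|\le\bar\rho$. Theorem 2 then gives $|\Delta x_c|<1$ for every protocol. The drifts of up to ten sites estimated in Ref. [1] come from dividing a filled-band current by a dilute density, whereas the current itself scales with the filling.

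The single-pair example of Ref. [1] has $\delta_t=0.32$, with $\lambda$ moving from $1.32$ to $1.12$. For a uniformly filled lower band, Eq. (14) saturates at $|\Delta x_c|=\arccos(0.8)/2\pi\approx0.10$ sites when $m^2\gg|\lambda'|$.

Equation (13) offers an alternative to resolving such a drift. A spin rotation followed by spin-resolved time-of-flight imaging measures $n_2(\mathbf k)$. Two such images, taken before and after the drive, determine $Q_x$ at any speed. Along the trail the change in $n_2$ is comparable to $\varrho$.

The theory then gives three tests. The charge reverses with the detuning. For small $m$ and $\epsilon$ and a fixed ramp shape, it depends only on $m/\sqrt\epsilon$. A full cycle leaves the nonmonotonic signal of Eq. (15).

## V. Discussion and conclusion

Our results concern clean, noninteracting and spatially uniform systems. They do not address the response to a spatial gradient of the node energies, which Ref. [1] also considers. Theorem 1 assumes that each momentum is visited once, and we treat a second passage only for the Raman lattice. We do not claim that the error exponent is optimal. For an initially gapless system we prove convergence without a rate.

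Within this setting, Eq. (7) gives the charge transported by moving Dirac points over the whole range from the strict semimetal to the adiabatic insulator. The dipolar parity anomaly is one limit of this formula. In the crossover, the anomaly is reduced by an error function and is accompanied by a geometric term of the same order.

## Appendix A: Reduction to a Landau-Zener model

Below, $C$ and $c$ are positive constants independent of $\mathbf k,s,m,\epsilon$. We write $\eta=|m|+\epsilon$ and $\Lambda=\ln(1/\delta)$, and note that $\epsilon\le\delta^4\le\eta\le2\delta^2$.

The quantity $\mathrm{tr}(P\nabla H)$ is the gradient of the sum of the lowest $\nu$ eigenvalues, which is periodic and Lipschitz. Hence

$$\mathbf Q=\int\frac{d^2k}{(2\pi)^2}\,\mathbf y,\qquad \mathbf y=\frac1\epsilon\int_0^1\mathrm{tr}[(\rho-P)\nabla H]\,ds. \tag{A1}$$

### 1. Adiabatic estimates

The first inequality below is standard [19].

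**Lemma 1.** *Let $G(s)>0$ be the gap above band $\nu$ at a given $\mathbf k$. Then*

$$\|\rho-P\|(s)\le C\epsilon\Big[G(0)^{-2}+G(s)^{-2}+\int_0^sG^{-3}ds'\Big]. \tag{A2}$$

*If $G^2\ge c[(s-s_1)^2+g^2]$ for some $s_1$ and some $0<g\le1$, then*

$$\mathbf y=\int_0^1\boldsymbol\Omega\,ds+O(\epsilon/g^4),\qquad\boldsymbol\Omega=i\,\mathrm{tr}\big(\dot P[\nabla P,P]\big). \tag{A3}$$

*Proof.* Derivatives of $P$ of order $j$ are $O(G^{-j})$. Let $Y$ be the block off-diagonal solution of $[H,Y]=i\dot P$. Then $Y=O(G^{-2})$ and $\dot Y=O(G^{-3}+\|\ddot H\|G^{-2})$. The matrix $Z=\rho-P-\epsilon Y$ obeys $i\epsilon\dot Z=[H,Z]-i\epsilon^2\dot Y$, which gives Eq. (A2). Under the second hypothesis, $\|\rho-P\|\le C\epsilon/g^2$.

Now split $\nabla H$ into blocks with respect to $P$. Since $\rho$ is a projector, the diagonal blocks of $\rho-P$ equal those of $\mp(\rho-P)^2$. They contribute $O(\epsilon/g^4)$ to $\mathbf y$.

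The off-diagonal part of $\nabla H$ is $[B,H]$ with $B=[\nabla P,P]$. It contributes $i\int\mathrm{tr}(\dot\rho B)ds$. Write $\rho=P+(\rho-P)$ and integrate the second piece by parts. That piece is $O(\epsilon/g^3)$, because $B=O(G^{-1})$ and $\dot B=O(G^{-2})$. ∎

### 2. Normal form

Extend $H$ smoothly, and with it the trail, to a slightly larger interval of $s$. In a small patch of momenta around a trail point, let $q$ be the signed distance from the trail, and put $z=(q,m,\epsilon)$. Normal forms of the following kind go back to Ref. [15]. We need a version that holds on the whole time interval and keeps track of $PT$.

**Lemma 2.** *On a small patch there are a unitary $W$, a real function $\tau$ with $\dot\tau>0$, and $s$-independent real functions $\gamma_1,\gamma_2$, all smooth in $(\mathbf k,s,m,\epsilon)$, such that*

$$\begin{gathered}W^\dagger HW-i\epsilon W^\dagger\dot W=\tilde H+R,\\ \tilde H=H_<\oplus\big(e_0+\dot\tau\,\mathbf h\cdot\boldsymbol\sigma\big)\oplus H_>,\qquad\mathbf h=(\gamma_1,\gamma_2,\tau).\end{gathered}\tag{A4}$$

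*Here $e_0$ is a scalar, the three blocks have separated spectra, and $R$ is smooth and $O(|z|^8)$. Under $(m,\epsilon)\to(-m,-\epsilon)$, the functions $\tau$ and $\gamma_1$ are even and $\gamma_2$ is odd.*

*Proof.* At $z=0$, take $W$ real. Its columns are a smooth frame of the lower bands, then $u,v$, then a frame of the upper bands. The vectors $u,v$ are smooth in $(l,s)$, because the traceless part of their block is $s-s_*(l)$ times a nonvanishing smooth matrix. Set $\gamma_1=\gamma_2=0$, and define

$$\tau^{(0)}=\mathrm{sgn}(s-s_*)\Big[\int_{s_*}^s(\mathcal E_u-\mathcal E_v)\,ds'\Big]^{1/2}.$$

This function is smooth with positive derivative, and Eq. (A4) holds with $R=O(|z|)$.

Suppose $R=O(|z|^j)$. Replace $W$ by $We^{iS}$ with $S=O(|z|^j)$. Up to $O(|z|^{j+1})$, this adds $i[\tilde H^{(0)},S]$ to $R$, where the superscript denotes $z=0$. We remove each part of $R$ to this order.

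- The parts connecting different blocks are canceled by $S$, since the block spectra are disjoint.
- The outer diagonal blocks and the trace of the middle block are absorbed in $H_<$, $H_>$ and $e_0$.
- Write the rest as $\sum_aR_a\sigma_a$. A shift $\Delta\tau$ adds $\partial_s(\tau^{(0)}\Delta\tau)\sigma_3$ to $\tilde H$. The smooth choice $\Delta\tau=(\tau^{(0)})^{-1}\int_{s_*}^sR_3\,ds'$ absorbs $R_3$.
- For $a=1,2$, shift $\gamma_a$ by $R_a(s_*)/\dot\tau^{(0)}(s_*)$. What remains of $R_a$ vanishes at $s_*$, so it is smoothly divisible by $\dot\tau^{(0)}\tau^{(0)}$. It is canceled by $i[\dot\tau^{(0)}\tau^{(0)}\sigma_3,S]$.

Seven iterations give Eq. (A4). The operator $H-i\epsilon\partial_s$ is invariant under complex conjugation combined with $(m,\epsilon)\to(-m,-\epsilon)$. Every step respects this operation, which gives the parities. ∎

At $(\mathbf K,s_*)$, a first-order variation of $W$ does not change the middle block, because that block is scalar there. Comparing first-order terms in Eq. (A4) gives, at this point,

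$$\dot\tau=\sqrt F,\qquad\nabla\tau=\frac{\mathbf a}{\sqrt F},\qquad\nabla\gamma_1=\frac{\mathbf w}{\sqrt F},\qquad\gamma_2=\sqrt\epsilon\,\mu+O(\eta^3). \tag{A5}$$

The first three relations are taken at $m=\epsilon=0$.

Write $\gamma_1+i\gamma_2=ge^{i\phi}$ and $E=|\mathbf h|$. Subscripts $0$ and $1$ on $\tau$ and $E$ denote values at $s=0$ and $s=1$. By (H2) and the oddness of $\gamma_2$, on a small patch

$$|\gamma_2|\ge c|m|-C\epsilon,\qquad|z|\le C(g+\epsilon). \tag{A6}$$

At $z=0$ and $s>s_*$, the gradient of the gap is $\nabla(2\dot\tau\tau)=\partial_s\nabla\tau^2$. Therefore

$$\mathbf X=\nabla\tau_1^2\big|_{z=0}. \tag{A7}$$

We use coordinates $(\xi,\gamma_1)$ on each patch, with $d^2k=\mathcal J\,d\xi\,d\gamma_1$. We take $\xi=\tau_0$ around an initial node, $\xi=\tau_1$ around a final node, and $\xi=l$ otherwise. These are coordinates by Eq. (A5) and (H3). Any $\tau_i$ not used as a coordinate is bounded away from zero. On the trail, $\mathcal J\,d\xi=\sqrt F\,dl/|\mathbf w|$. At an initial node, $\mathcal J=F/|\mathbf a\times\mathbf w|$.

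### 3. Comparison of the charges

Define $\tilde P,\tilde\rho,\tilde{\mathbf y},\tilde{\boldsymbol\Omega}$ from $\tilde H$ in the same way as $P,\rho,\mathbf y,\boldsymbol\Omega$ from $H$.

**Lemma 3.** *On a small patch, $\int|\mathbf y-\tilde{\mathbf y}|\,d^2k\le C\delta\Lambda$.*

*Proof.* Put $P'=W^\dagger PW$ and $V=W^\dagger HW-\tilde H=R+i\epsilon W^\dagger\dot W$.

*Region $g\le\epsilon^{1/4}$.* By Eq. (A6), $R=O(\epsilon^2)$, while $\nabla R$, $V$ and $\nabla V$ are $O(\epsilon)$. Hence $\|P'-\tilde P\|\le C\epsilon/E$, and

$$\mathrm{tr}(P\nabla H)=\mathrm{tr}\big[P'\nabla(\tilde H+V)\big]=\mathrm{tr}(\tilde P\nabla\tilde H)+O(\epsilon/E).$$

Let $U$ be the propagator from $0$ to $1$. Duhamel's formula gives

$$\epsilon^{-1}\int_0^1\mathrm{tr}(\rho\nabla H)\,ds=i\,\mathrm{tr}\big[P(0)U^\dagger\nabla U\big].$$

We have $U=W(1)U'W(0)^\dagger$, where $U'$ is generated by $\tilde H+R$. The gradients of $W$ contribute $O(1)$. The rest is the same time integral for $\tilde H+R$ with initial state $P'(0)$. That state stays within $C\epsilon/E_0$ of $\tilde\rho$. Altogether,

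$$|\mathbf y-\tilde{\mathbf y}|\le C\Big(1+E_0^{-1}+\int_0^1E^{-1}ds\Big).$$

The region lies in $|\gamma_1|\le\delta$, where this bound integrates to $O(\delta\Lambda)$.

*Region $g>\epsilon^{1/4}$.* Here $V$ and its first derivatives are $O(g^4)$, so both gaps are at least $cE$. Lemma 1 applies to both Hamiltonians, and its error $\epsilon/g^4$ integrates to $O(\epsilon^{1/4})$. It remains to compare the curvatures.

Perturbation theory gives $P'-\tilde P=O(g^4/E)$, with first derivatives $O(g^4/E^2)$. Thus $W^\dagger(\partial P)W=\partial\tilde P+O(1)$, and $|\boldsymbol\Omega-\tilde{\boldsymbol\Omega}|\le C/E$. Over $|\gamma_1|\le\delta$ this integrates to $O(\delta\Lambda)$.

For $|\gamma_1|>\delta$, note that both curvatures vanish at $m=\epsilon=0$, where the projectors are real. Since $\eta\ll\delta$, their derivatives in $(m,\epsilon)$ are $O(E^{-3})$ along the segment from that point. Both curvatures are therefore $O(\eta/E^3)$, which integrates to $O(\eta/\delta)=O(\delta)$. ∎

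Away from the trail the gap is bounded below, and Lemma 1 gives $\mathbf y=O(\eta)$. Choose a finite smooth partition of unity $\{\psi\}$ near the trail, subordinate to the patches. It remains to compute $\int\psi\,\tilde{\mathbf y}\,d^2k$.

## Appendix B: Charge carried by the Landau-Zener model

Only the middle block contributes to $\tilde{\mathbf y}$. Its Bloch vector obeys $\epsilon\,\partial_\tau\mathbf n=2\mathbf h\times\mathbf n$, with $\mathbf n=-\hat{\mathbf h}$ at $\tau_0$. Put $\mathbf r=\mathbf n+\hat{\mathbf h}$. Then $\mathbf r\cdot\hat{\mathbf h}=|\mathbf r|^2/2$, and the final excitation probability is $p=|\mathbf r(\tau_1)|^2/4$. Subscripts $g$ and $\phi$ denote the radial and azimuthal components in the $1$–$2$ plane.

We have $\epsilon\tilde{\mathbf y}=\int\mathbf r\cdot\nabla(\dot\tau\mathbf h)\,ds$ and

$$\nabla(\dot\tau\mathbf h)=\partial_s(\mathbf h\nabla\tau)+\dot\tau\,\nabla(\gamma_1,\gamma_2,0).$$

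Integrate the first term by parts, using $\dot{\mathbf r}\cdot\mathbf h=0$. In the second, use $\epsilon\,\partial_\tau n_3=2gr_\phi$. This gives the exact decomposition

$$\tilde{\mathbf y}=\tfrac12\big[n_3\big]_{\tau_0}^{\tau_1}\nabla\phi+\frac2\epsilon\,pE_1\nabla\tau_1+A\,\nabla g,\qquad A=\frac1\epsilon\int_{\tau_0}^{\tau_1}r_g\,d\tau. \tag{B1}$$

Let $\omega(x)=\epsilon/(\epsilon+x^2)$ and $\omega_i=\omega(E_i)$. Since $\partial_\tau^2\mathbf h=0$, Eq. (A2) holds on the whole $\tau$ axis. It gives $|\mathbf r|\le C\omega(g)$ at all times. It also gives $|\mathbf r|\le C[\omega_0+\omega(E)]$ as long as $\tau$ has not changed sign.

Distances between solutions are conserved. Sending the starting time to $\mp\infty$ therefore defines solutions $\mathbf n^{\rm in}$ and $\mathbf n^{\rm out}$. They lie within $C\omega(E)$ of $-\hat{\mathbf h}$ for $\tau\le0$ and $\tau\ge0$, respectively. The exact LZ formula [20] states that

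$$\tfrac14|\mathbf n^{\rm in}-\mathbf n^{\rm out}|^2=p_Z\equiv e^{-\pi g^2/\epsilon}.$$

Let $\Theta=1$ if $\tau_0<0<\tau_1$, and $\Theta=0$ otherwise. It depends only on $\xi$. The triangle inequality gives

$$\big|\sqrt p-\Theta\sqrt{p_Z}\big|\le C(\omega_0+\omega_1). \tag{B2}$$

Finally, the coordinates $(\xi,\gamma_1)$ are even in $(m,\epsilon)$ and $\gamma_2$ is odd. Hence $\nabla\gamma_2=O(\eta)$, and

$$\gamma_2=\sqrt\epsilon\,\mu(\xi)+\beta(\xi)\gamma_1+O(\eta\gamma_1^2+\eta^3),\qquad\beta=O(\eta). \tag{B3}$$

### 1. The anomalous term

Let $\bar\gamma(\xi)$ be the value of $\gamma_2$ at $\gamma_1=0$, and put $\bar g^2=\gamma_1^2+\bar\gamma^2$. Then $g^2=\bar g^2[1+O(\eta)]$, and

$$\nabla\phi=-\frac{\bar\gamma}{\bar g^2}\nabla\gamma_1+O(\eta/g).$$

The change of $n_3$ is at most $C\min(1,g/\epsilon)$, so the error term contributes $O(\eta\Lambda)$.

At each endpoint, $\hat{\mathbf h}$ is within $Cg/E_i$ of the third axis. With Eq. (B2) this gives

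$$\tfrac12\big[n_3\big]_{\tau_0}^{\tau_1}=-\Theta\big(1-e^{-\pi\bar g^2/\epsilon}\big)+O\Big(\eta+\sum_i(\omega_i+g/E_i)\Big).$$

Use $\omega_i\le\omega(\tau_i)$ and $g/E_i\le(g/|\tau_i|)^{1/2}$, and integrate against $|\bar\gamma|/\bar g^2$, first over $\gamma_1$. The error contributes $O(\sqrt\epsilon+\sqrt\eta)=O(\delta)$.

Next replace $\psi\mathcal J\nabla\gamma_1$ by its value on the trail, and extend the $\gamma_1$ integral to the real line. This costs $O(\eta\Lambda)$. The remaining integral is

$$\int_{-\infty}^\infty\frac{\bar\gamma}{\gamma_1^2+\bar\gamma^2}\Big[1-e^{-\alpha(\gamma_1^2+\bar\gamma^2)}\Big]d\gamma_1=\pi\,\mathrm{erf}(\bar\gamma\sqrt\alpha) \tag{B4}$$

with $\alpha=\pi/\epsilon$. Equation (B4) follows by differentiating in $\alpha$.

By Eqs. (A6) and (B3), replacing $\bar\gamma$ by $\sqrt\epsilon\mu$ costs at most $C\eta^3\epsilon^{-1/2}e^{-c\eta^2/\epsilon}=O(\epsilon)$. Since $\mathcal J\nabla\gamma_1\,d\xi=\mathbf w\,dl/|\mathbf w|$, we obtain the first term of Eq. (7).

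### 2. The ballistic and switch-on terms

First replace $p$ by $\Theta p_Z$ in the second term of Eq. (B1). We may also replace $E_1$ by $\tau_1$. Indeed, $E_1-\tau_1\le g^2/E_1$ when $\Theta=1$, and this contributes $O(\sqrt\epsilon\ln(1/\epsilon))$. We are left with

$$\frac1\epsilon\int\Theta\,p_Z\,\mathbf B\,d\xi\,d\gamma_1,\qquad\mathbf B=\psi\mathcal J\nabla\tau_1^2 .$$

Put $\zeta^2=\gamma_1^2+\eta^2$. Evenness in $(m,\epsilon)$ gives $\mathbf B=\mathbf B_0(\xi)+\gamma_1\mathbf B_1(\xi)+O(\zeta^2)$. By Eq. (B3), $g^2$ differs from $\gamma_1^2+\epsilon\mu^2$ by a term that is odd in $\gamma_1$ and $O(\zeta^3)$, plus $O(\zeta^4)$. Both quantities are at least $c\zeta^2-C\epsilon^2$. Taylor's theorem gives

$$p_Z\mathbf B=e^{-\pi\gamma_1^2/\epsilon-\pi\mu^2}\big[\mathbf B_0+(\text{odd in }\gamma_1)\big]+O\Big[\Big(\zeta^2+\frac{\zeta^4}\epsilon+\frac{\zeta^6}{\epsilon^2}\Big)e^{-c\zeta^2/\epsilon}\Big].$$

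The odd part integrates to zero, and the error contributes $O(\sqrt\epsilon)$. The result is $\epsilon^{-1/2}\int\Theta\,\mathbf B_0\,e^{-\pi\mu^2}d\xi$. By Eq. (A7), this gives the second term of Eq. (7).

Now consider the difference $p-\Theta p_Z$. By Eq. (B2), it is at most $C\sum_i(\sqrt{p_Z}\,\omega_i+\omega_i^2)$ in magnitude. Direct integration gives

$$\frac1\epsilon\int E_i\big(\sqrt{p_Z}\,\omega_i+\omega_i^2\big)\,d^2k\le C\sqrt\epsilon\ln(1/\epsilon)\le C\delta .$$

Except on a patch around an initial node, $E_1\le CE_0$, so the difference is negligible.

Around an initial node, $E_1\ge c$. Let $p_\infty=|\mathbf n-\mathbf n^{\rm out}|^2/4$. Then $|\sqrt p-\sqrt{p_\infty}|\le C\epsilon$, and both roots are $O(\omega(g))$. Replacing $p$ by $p_\infty$ therefore costs $O(\sqrt\epsilon)$.

Rescale to $x=\tau_0/\sqrt\epsilon$ and $y=\gamma_1/\sqrt\epsilon$, which absorbs the prefactor $1/\epsilon$. Then $p_\infty-\Theta p_Z$ is the integrand of Eq. (6), with $\gamma_2/\sqrt\epsilon$ in place of $\mu$. By Eq. (B2) with $\tau_1\to\infty$, its magnitude is at most

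$$C\big(\sqrt{p_Z}\,\omega_0+\omega_0^2\big)\le C\Big[\frac{e^{-\pi y^2/2}}{1+x^2}+\frac1{(1+x^2+y^2)^2}\Big], \tag{B5}$$

which is integrable. The integrand tends to zero as $g/\sqrt\epsilon\to\infty$. It is continuous for $g>0$, because $\mathbf n^{\rm out}$ is a uniform limit of solutions that are continuous in $g$. This proves the stated properties of $\mathcal S$.

Take any sequence $(\epsilon,m)\to0$, and pass to a subsequence on which $\mu$ at the node converges in $[-\infty,\infty]$. By Eqs. (A6) and (B3), $|\gamma_2|/\sqrt\epsilon$ has the same limit as $|\mu|$ at each fixed $(x,y)$. The coefficient $2\psi\mathcal JE_1\nabla\tau_1$ tends to the value of $\psi F\mathbf X/|\mathbf a\times\mathbf w|$ at the node. Dominated convergence gives the third term of Eq. (7), up to $o(1)$. This is the only step without a rate.

### 3. The remaining term

We show that $\int\psi A\nabla g\,d^2k=O(\delta\Lambda)$. The Bloch equation gives $\epsilon\,\partial_\tau r_\phi=2(\tau r_g-gr_3)$. Combining this with $gr_g+\tau r_3=E|\mathbf r|^2/2$, we find

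$$\frac{r_g}\epsilon=\frac{g|\mathbf r|^2}{2\epsilon E}+\frac\tau{2E^2}\,\partial_\tau r_\phi. \tag{B6}$$

In each estimate below, we use Eq. (B6) where $E\ge\sqrt\epsilon$ and integrate its last term by parts. Where $E<\sqrt\epsilon$, we bound the integrand directly.

Let $\ell=(\epsilon+g^2)^{1/2}$, so that $\ell\ge c\delta^2$ by Eq. (A6). On $E\ge\sqrt\epsilon$ we have $\int d\tau/E\le C\Lambda$, and the supremum and variation of $\tau/E^2$ are $O(1/\ell)$. On $|\tau|\ge\delta$ they are $O(1/\delta)$.

The bound $|\mathbf r|\le C\omega(g)$ now gives

$$|A|\le C\Lambda\epsilon/\ell^3. \tag{B7}$$

The $\gamma_1$ integral of this bound is $O(\Lambda)$. The zones $|\tau_i|<\delta$ thus contribute $O(\delta\Lambda)$, and we discard them.

On a time interval that starts at $\tau_0$ and stays in $|\tau|\ge\delta$, we have $|\mathbf r|\le C\epsilon/(\delta^2+g^2)$. Its contribution to $A$ is $O(\Lambda\epsilon/\delta^3)=O(\delta\Lambda)$. This settles the case $\Theta=0$, and also the interval $[\tau_0,-\delta]$ when $\Theta=1$. Two intervals remain.

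On $[-\delta,\delta]$, replace $\mathbf n$ by the solution started in the ground state at $-\delta$. The two differ by $O(\delta^2)$, and their values of $|\mathbf r|^2$ differ by $O(\delta^2\omega(g))$. This changes $A$ by $O(\Lambda\delta^2/\ell)$. The new contribution, $A_*(g)$, depends on $\mathbf k$ only through $g$.

On $[\delta,\tau_1]$, Eq. (B2) gives $|\mathbf r|^2=4p_Z+O(\delta^2\omega(g))$. The last term of Eq. (B6) contributes $O(\omega(g)/\delta)$.

All these errors integrate over the patch to $O(\delta\Lambda)$. We may therefore replace $A$ by

$$\Psi(g,\tau_1)=A_*(g)+\frac{2gp_Z}\epsilon\int_\delta^{\tau_1}\frac{d\tau}E$$

on the domain $\tau_0\le-\delta$, $\tau_1\ge\delta$. The function $\Psi$ also obeys Eq. (B7).

Let $\Phi=-\int_g^1\Psi(g',\tau_1)\,dg'$. Then $|\Phi|\le C\Lambda\omega(g)$ and $|\partial_{\tau_1}\Phi|\le C\omega(g)/\delta$. Moreover,

$$\Psi\nabla g=\nabla\Phi-\partial_{\tau_1}\Phi\,\nabla\tau_1 .$$

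Integrate $\psi\nabla\Phi$ by parts. The only boundary is a line of constant $\xi$, and $\int\omega(g)\,d\gamma_1\le\pi\sqrt\epsilon$. Every term is therefore $O(\sqrt\epsilon\,\Lambda+\sqrt\epsilon/\delta)=O(\delta)$.

Summing over the patches and using Lemma 3 proves Theorem 1. ∎

## Appendix C: Ramps and closed cycles in the Raman lattice

We prove Theorem 3. The case $m=0$ is covered by Theorem 2, so let $m\ne0$.

In each half-zone $\cos k_x\gtrless0$, substitute $\sin k_x=|m|\tan\alpha$. The kernel of Eq. (13) becomes the bounded measure $\pm\mathrm{sgn}(m)\,d\alpha$. At fixed $\alpha$, we have $g=|m|/\cos\alpha\to0$, and $k_x$ tends to $0$ or $\pi$. By dominated convergence, we may work at fixed $\alpha$ and almost every $k_y$. In particular, we may exclude those $k_y$ for which the limiting $d_2$ vanishes at an end of the ramp.

Define a unit vector $\mathbf e(s)$ by $U(s)^\dagger\sigma_2U(s)=\mathbf e(s)\cdot\boldsymbol\sigma$. Then

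$$n_2(s)=n_2(0)\,\mathbf e(0)\cdot\mathbf e(s)+o(1).$$

Away from the zeros of $d_2$, the direction of $\mathbf d$ tends to the second axis. By Eq. (A2), $\mathbf e(s)$ is then within $o(1)$ of a constant vector $\mathbf e^{(j)}$, locally uniformly on the interval following the $j$th zero. Momenta that are not visited contribute nothing in the limit.

**One passage.** Across a zero of $d_2$,

$$\mathbf e^{(j)}\cdot\mathbf e^{(j+1)}=2p-1+o(1),\qquad p=e^{-\pi g^2/|\lambda'|}. \tag{C1}$$

To see this, pass to a subsequence on which $g/\sqrt\epsilon$ converges in $[0,\infty]$. If the limit is infinite, Eq. (A2) gives Eq. (C1) with $p\to0$. If it is finite, take a window of half-width $T\sqrt\epsilon$ around the zero. Outside the window, Eq. (A2) bounds the nonadiabatic error by $O(T^{-2})$. Inside, linearizing $\lambda$ changes the propagator by $O(T^3\sqrt\epsilon)$, and Eq. (B2) applies. Let $\epsilon\to0$ and then $T\to\infty$.

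A visited momentum starts with $n_2(0)=\varrho\,\mathrm{sgn}(\lambda')+o(1)$. After the ramp,

$$n_2(0)-n_2=2\varrho\,\mathrm{sgn}(\lambda')(1-p)+o(1).$$

Equation (B4) performs the $k_x$ integral. The two nodes of a pair together give $dk_y=2|d\lambda|/\sqrt{1-(\lambda\pm\delta_t)^2}$. This proves Eq. (14) with $\mathcal F=\mathrm{erf}$.

**Closed cycle.** There are now two passages with the same $p$, separated by an interval $\Delta s>0$. We show that their Stückelberg interference [21] averages out.

Shift $\cos k_y$ by $\epsilon\zeta$. This adds $-\epsilon\zeta\sigma_2$ to $\mathbf d\cdot\boldsymbol\sigma$. The propagator becomes $UV$, where $i\dot V=-\zeta\,(\mathbf e\cdot\boldsymbol\sigma)V$. For bounded $\zeta$, the final $V$ is, up to $o(1)$, a product of rotations about $\mathbf e^{(0)}$, $\mathbf e^{(1)}$ and $\mathbf e^{(2)}$.

The first and last rotations drop out of the overlap between the initial and final $\mathbf e$. That overlap becomes $\mathbf e^{(0)}\cdot\mathcal O\,\mathbf e^{(2)}+o(1)$, where $\mathcal O$ rotates about $\mathbf e^{(1)}$ by the angle $2\zeta\Delta s$. Its average over $0\le\zeta\le Z$ is

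$$(\mathbf e^{(0)}\cdot\mathbf e^{(1)})(\mathbf e^{(1)}\cdot\mathbf e^{(2)})+O\big(\min\{1,1/(Z\Delta s)\}\big)+o(1).$$

In the variable $\cos k_y$, the bounded overlap is integrated against the weight $n_2(0)/|\sin k_y|$, which converges in $L^1$. A translation by $\epsilon\zeta$ therefore changes the integral by $o(1)$, so we may replace the overlap by its average.

Take $(\epsilon,m)\to0$ and then $Z\to\infty$. The overlap is replaced by $(2p-1)^2$, and the factor $1-p$ of the single ramp becomes

$$2p(1-p)=2\big[(1-p^2)-(1-p)\big].$$

Applying Eq. (B4) to each term gives Eq. (15). ∎
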